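\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\eps{\varepsilon}
\newcommand\Prb{\mathbb{P}}
\newcommand\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The thresholds for higher connectivity in the $k$-nearest neighbours random geometric graph model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{n,k}$ be the $k$-nearest neighbour graph of a Poisson process of intensity $1$ in a square of area $n$, and let $K_s$ be the least $k$ for which it is $s$-connected. Balister, Bollob\'as, Sarkar and Walters showed that $K_1/\log n$ converges to a constant $c_*$, and Falgas-Ravry and Walters showed that $O(s\log\log n)$ further neighbours give $s$-connectivity. We find the exact asymptotics: if $2\le s=o(\log n)$ then, with high probability,
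\[
K_s-K_1=(c_*+o(1))\,(s-1)\log\frac{\log n}{s}.
\]
When $s\sim\sigma\log n$ we prove that $K_s/\log n$ converges, and we give a variational formula for the limit.

Edge connectivity behaves quite differently: for every $c>c_*$ and $k=\lfloor c\log n\rfloor$, the graph $S_{n,k}$ is $k$-edge-connected with high probability.
\end{abstract}

\section*{Introduction}

For a finite set $X\subset\R^2$, write $G_k(X)$ for the undirected graph in which each point of $X$ is joined to the $k$ other points closest to it. Let $\cP$ be a Poisson process of intensity $1$ in $S_n=[0,\sqrt n]^2$ and let $S_{n,k}=G_k(\cP)$. These graphs increase with $k$, and we write $K_s$ for the least $k$ such that $S_{n,k}$ is $s$-connected. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

Xue and Kumar~\cite{XK} showed that $K_1$ has order $\log n$. Balister, Bollob\'as, Sarkar and Walters~\cite{BBSW1,BBSW2} proved that $K_1/\log n$ converges in probability to a constant $c_*\ge0.3043$, and Walters~\cite{W} proved that $c_*\le0.4125$.

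How many more neighbours does $s$-connectivity require? This question was taken up in~\cite{BBSW3}, where it is shown that $o(\log n)$ more suffice when $s=o(\log n)$, and conjectured that $O(s\log\log n)$ suffice. Falgas-Ravry and Walters~\cite{FW} deduced the conjecture from their theorem that the connectivity transition has bounded width. These results are upper bounds, and the constant in~\cite{FW} is very large.

Our main result answers the question asymptotically. The constant in the answer is $c_*$ itself.

\begin{theorem}\label{t:main}
For every $\eps>0$ there is a $\sigma>0$ such that whp, simultaneously for all integers $s$ with $2\le s\le\sigma\log n$,
\[
(c_*-\eps)(s-1)\log\frac{\log n}{s}\;\le\; K_s-K_1\;\le\;(c_*+\eps)(s-1)\log\frac{\log n}{s}.
\]
\end{theorem}

Thus the bound of~\cite{FW} has the right order when $s\le(\log n)^{1-\eps}$, but not when $s=(\log n)^{1-o(1)}$.

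Our second theorem covers all $s=O(\log n)$. Write $D(x,r)$ for the closed disc of radius $r$ about $x$, and put $h(\rho)=\rho\log\rho-\rho+1$. An \emph{obstruction} in a closed region $\Omega\subseteq\R^2$ is a triple $(A,B,\rho)$, where $A$ and $B$ are disjoint non-empty closed subsets of $\Omega$, the set $A$ is bounded, and $\rho\ge0$ is a measurable function on $\Omega$. The \emph{mass} of a set $F$ is $\int_{F\cap\Omega}\rho$. The obstruction has
\begin{itemize}
\item \emph{strength at least $c$} if $D(a,|a-b|)$ and $D(b,|a-b|)$ both have mass at least $c$, for all $a\in A$ and $b\in B$;
\item \emph{weight} equal to the mass of $\Omega\setminus(A\cup B)$;
\item \emph{cost} equal to $\int_\Omega h(\rho)$.
\end{itemize}
Let $\Omega^{(2)}$ be the plane, $\Omega^{(1)}$ a half-plane and $\Omega^{(0)}$ a quadrant. For $\sigma\ge0$ let $c(\sigma)$ be the supremum of those $c$ for which some $\Omega^{(d)}$ has an obstruction of strength at least $c$, weight at most $\sigma$ and cost at most $d/2$. Finally, let $I$ be the infimum of the costs of obstructions in the plane with strength at least $1$ and weight $0$.

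\begin{theorem}\label{t:var}
If $s=s(n)\ge1$ and $s/\log n\to\sigma\in[0,\infty)$, then $K_s/\log n\to c(\sigma)$ in probability. Moreover $c(0)=c_*=1/I$.
\end{theorem}

Together the two theorems give $c(\sigma)-c_*\sim c_*\,\sigma\log(1/\sigma)$ as $\sigma\to0$. We have not been able to evaluate $I$, so the numerical value of $c_*$, which is the main open problem about this model, is not settled here.

So the vertex connectivity grows slowly once $k$ passes $c_*\log n$. The edge connectivity, on the other hand, jumps from $0$ to at least $k$.

\begin{theorem}\label{t:edge}
Let $c>c_*$ and $k=\lfloor c\log n\rfloor$. There is an $\eps>0$ such that whp every partition of $\cP$ into two parts of size greater than $k$ is crossed by at least $\eps k^2$ edges of $S_{n,k}$. In particular, $S_{n,k}$ is whp $k$-edge-connected.
\end{theorem}

It is instructive to compare this with Gilbert's model~\cite{G}, in which points are joined when they lie within a given distance. Penrose~\cite{P} showed that, for fixed $s$, that graph is whp $s$-connected as soon as its minimum degree is $s$. The thresholds for vertex and edge connectivity therefore agree, and both can be found by counting vertices of low degree. In $S_{n,k}$ all degrees are at least $k$, and the shape of the most likely obstruction is unknown. Our proofs do not need to identify it.

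In the language of wireless networks, $k$ is the number of links that each transmitter maintains. Theorem~\ref{t:main} gives the price of surviving the failure of any $s-1$ transmitters, while Theorem~\ref{t:edge} says that surviving the failure of any $k-1$ links costs nothing to first order.

\subsection*{Outline of Paper}

In the first section we show that a small separating set must cut off a piece of small diameter, and we bound the probability of this by that of a local event $A_k$. This follows the approach of~\cite{BBSW2,BBSW3,FW}.

In the second section we prove Theorem~\ref{t:var}. The use of fine tilings and of the function $h$ comes from~\cite{BBSW1,BBSW2}.

The third section contains the geometric lemma on which Theorem~\ref{t:main} rests: in a disconnected configuration one can add points to all but a few of the occupied tiles without joining the two sides.

In the fourth section we prove Theorem~\ref{t:main}. Falgas-Ravry and Walters~\cite{FW} compared different values of $k$ by deleting points from one crowded tile. We instead delete, or insert, points everywhere in proportion to the local density. The logarithm of the resulting change in probability is then governed by the cost of the configuration, and this is how $c_*$ enters.

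In the last section we prove Theorem~\ref{t:edge}.

\medskip\noindent
Throughout, squares and rectangles have sides parallel to the axes, and $n$ is large. We ignore the null event that two distances between points of a Poisson process are equal.

\section{Local obstacles to higher connectivity}

Call a set of points \emph{$\sigma$-sparse} if no square of side $\sqrt{\log n}$ contains more than $\sigma\log n$ of them. Let $\sigma_0=1/4000$. Our first lemma is a robust form of Lemma~1 of~\cite{BBSW2}.

\begin{lemma}\label{l:small}
For each $\Lambda\ge1$ there is an integer $M_0=M_0(\Lambda)\ge10$ such that the following hold with probability $1-O(n^{-2})$.
\begin{itemize}
\item[(i)] Every square of side $M_0\sqrt{\log n}$ in $S_n$ contains at least $2\Lambda\log n$ points of $\cP$.
\item[(ii)] If $0.28\log n\le k\le\Lambda\log n$, and $W$ is the union of a $\sigma_0$-sparse set and a set of at most $\Lambda\log n$ points, then at most one component of $S_{n,k}-W$ has Euclidean diameter greater than $M_0\sqrt{\log n}$.
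\end{itemize}
\end{lemma}

\begin{proof}
The Chernoff bound and a union bound over a grid give (i) with some constant $E\ge1$ in place of $M_0$. In that case every edge of $S_{n,k}$ is shorter than $2E\sqrt{\log n}$.

Divide $S_n$ into square cells of area $a=(1+o(1))\log n/1000$. Call a cell \emph{abnormal} if it has fewer than $a/2$ or more than $2a$ points; this has probability at most $n^{-1/10000}$. With probability $1-O(n^{-2})$, therefore, no square of side $\log n$ contains $40000$ abnormal cells. Assume this, fix $k$ and $W$, and call a cell \emph{bad} if it is abnormal or all its points lie in $W$. Only boundedly many cells are bad without being abnormal. So there is a constant $m$ such that no square of side $\log n$ contains more than $m$ bad cells.

Surround each bad cell by the $7\times7$ block of cells centred on it, truncated at the boundary of $S_n$. Regard these blocks as rectangles, and as long as two rectangles are within distance $2E\sqrt{\log n}$, replace them by the smallest rectangle containing both. A rectangle made from $i$ blocks has diameter $O(i\sqrt{\log n})$. The first rectangle with $i>m$ would have $i\le2m$, and so cannot exist. Hence the final rectangles have diameter $O(\sqrt{\log n})$.

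The cells bordering any one rectangle are connected through shared sides and meet no other rectangle. It follows that the set of all cells outside the rectangles is connected through shared sides. Each such cell contains a point not in $W$. Since the $7\times7$ block around it holds at most $98a<k$ points, each of its points is joined to all other points in that cell and in the cells sharing a side with it. So all vertices of $S_{n,k}-W$ outside the rectangles lie in one component. No edge joins two different rectangles, so any other component lies in a single rectangle.
\end{proof}

From now on $M_0$ means $M_0(1)$, and $\cR$ is the event that (i) and (ii) hold with $\Lambda=1$. Put $M=24M_0$ and $U=[-M/2,M/2]^2$. For a square $V$, we write $\frac12V$ for the concentric square of half the side.

For a finite set $Y$ with $|Y|>k$ and any $x\in\R^2$, let $f_Y(x)$ be the least $r$ such that $D(x,r)$ contains at least $k+1$ points of $Y$. A \emph{$k$-cut} of a finite set $X\subset U$ is a partition $X=A\cup B$ with $A\subset\frac12U$, with $|A|,|B|>k$, and with
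\begin{equation}\label{e:cut}
|a-b|>\max\bigl(f_A(a),f_B(b)\bigr)\qquad\text{for all $a\in A$, $b\in B$.}
\end{equation}
In the absence of ties, \eqref{e:cut} says that $G_k(X)$ has no edge between $A$ and $B$. Let $A_k$ be the event that a Poisson process \emph{of intensity $k$} in $U$ has a $k$-cut, and put
\[
p_k=\Prb(A_k),\qquad \mu_{k,t}=\frac nk\,p_k\,\frac{k^t}{t!}.
\]
For a square $V$ of side $M\sqrt k$ with centre in $S_n$ we define $k$-cuts of subsets of $V$ in the same way, with $A\subset\frac12V$. If $V\subset S_n$ then, by scaling, $\cP\cap V$ has a $k$-cut with probability $p_k$.

\begin{lemma}\label{l:local}
Suppose that $\cR$ holds, that $0.28\log n\le k\le0.6\log n$, and that $T\subset\cP$ has at most $\log n$ points. Let $V$ be a square of side $M\sqrt k$ with centre in $S_n$. Then $G_k(\cP\setminus T)$ and $G_k((\cP\setminus T)\cap V)$ have the same edges with an end in $\frac12V$, and $V\setminus\frac12V$ contains more than $k$ points of $\cP\setminus T$.
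\end{lemma}

\begin{proof}
By (i), all edges of both graphs have length at most $\sqrt2M_0\sqrt{\log n}<M\sqrt k/8$. So an edge with an end in $\frac12V$ has both ends in $\frac34V$, and a point of $\frac34V$ has the same $k$ nearest neighbours in both graphs. The last assertion also follows from (i).
\end{proof}

To deal with the boundary we use the following theorem.

\begin{lemma}[Theorem~1 of \cite{W}]\label{l:W}
If $k>0.272\log n$ then, for some constant $\eps_0>0$, the probability that $S_{n,k}$ has a vertex within distance $\log n$ of the boundary of $S_n$ which is not in the giant component is $O(n^{-\eps_0})$.
\end{lemma}

\begin{lemma}\label{l:upper}
There are positive constants $\sigma_1,\eps_1,C$ such that, for $0.3\log n\le k\le0.5\log n$ and $0\le t\le\sigma_1\log n$,
\[
\Prb(K_{t+1}>k+t)\le C^{t+1}\mu_{k,t}+O(n^{-\eps_1}).
\]
\end{lemma}

\begin{proof}
Take a square grid in $S_n$ which contains the corners and has spacing between $M\sqrt k/5$ and $M\sqrt k/4$. Let $\cC_k$ be the family of squares of side $M\sqrt k$ centred at its points. Every subset of $S_n$ of diameter at most $M_0\sqrt{\log n}$ lies in $\frac12V$ for some $V\in\cC_k$.

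Let $F_{k,t}(V)$ be the event that $\cP\cap V$ has a $k$-cut after the removal of some set of at most $t$ points. The Mecke formula for the expected number of such sets gives
\begin{equation}\label{e:mecke}
\Prb(F_{k,t}(V))\le\Prb(F_{k,0}(V))\sum_{i\le t}\frac{(M^2k)^i}{i!}.
\end{equation}

Let $k_0=\lceil0.28\log n\rceil$, and let $\cC'$ consist of the squares in $\cC_{k_0}$ whose centres are within $2M\sqrt{\log n}$ of the boundary of $S_n$. By Lemmas~\ref{l:local} and~\ref{l:W}, in which we may assume $\eps_0<1$, the probability that $F_{k_0,0}(V)$ holds for some $V\in\cC'$ is $O(n^{-\eps_0})$. Now $\cC'$ splits into boundedly many families of disjoint squares, and within each family these events are independent. Hence $\sum_{V\in\cC'}\Prb(F_{k_0,0}(V))=O(n^{-\eps_0})$. By~\eqref{e:mecke}, if $\sigma_1$ is small enough,
\begin{equation}\label{e:bdry}
\sum_{V\in\cC'}\Prb(F_{k_0,t}(V))=O(n^{-\eps_0})\,(eM^2/\sigma_1)^{\sigma_1\log n}=O(n^{-\eps_0/2}).
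\end{equation}

Suppose that $\cR$ holds and $K_{t+1}>k+t$. Then there is a set $T$ of at most $t$ points such that $S_{n,k+t}-T$ has a component $X$ of diameter at most $M_0\sqrt{\log n}$. The graphs $G_{k_0}(\cP\setminus T)$ and $G_k(\cP\setminus T)$ are subgraphs of $S_{n,k+t}-T$, so $X$ is a union of components in each of them. We apply Lemma~\ref{l:local}. If $X$ comes within $M\sqrt{\log n}$ of the boundary, then $F_{k_0,t}(V)$ holds for some $V\in\cC'$. Otherwise $F_{k,t}(V)$ holds for one of the $O(n/k)$ squares $V\in\cC_k$ contained in $S_n$. The lemma follows from \eqref{e:mecke} and~\eqref{e:bdry}.
\end{proof}

\section{The variational formula}

Suppose that a rectangle $\Omega$ is divided into square tiles of side $\delta$, that $X\subset\Omega$ is finite, and that $\lambda>0$. The \emph{density of $X$ at intensity $\lambda$} is the function $\rho$ equal to $\rho_Q=|X\cap Q|/(\lambda\delta^2)$ on each tile $Q$. Its \emph{cost} is $H(X)=\int_\Omega h(\rho)$.

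By Stirling's formula, a Poisson process of intensity $\lambda$ has a given density $\rho$ with probability at most $\exp(-\lambda\int h(\rho))$. For a fixed tiling and bounded $\rho$, this is correct up to a factor $\lambda^{O(1)}$. Large values of $|X|$ are very unlikely, and there are $\lambda^{O(1)}$ densities with $|X|=O(\lambda)$. So for a fixed tiling and fixed $x$,
\begin{equation}\label{e:ld}
\Prb(H\ge x)\le e^{-\lambda x+o(\lambda)}\qquad\text{as }\lambda\to\infty.
\end{equation}
Also $\rho y\le h(\rho)+e^y$ for all $y>0$. Hence there is an increasing function $\omega$, with $\omega(x)\to0$ as $x\to0$, such that
\begin{equation}\label{e:ui}
\int h(\rho)\le10\quad\text{implies}\quad\int_F\rho\le\omega(|F|)\quad\text{for all measurable $F$,}
\end{equation}
where $|F|$ is the area of $F$.

The next lemma turns separating sets into obstructions.

\begin{lemma}\label{l:limit}
Let $\Omega_i$ be rectangles, divided into tiles of side $\delta_i\to0$, which converge to a region $\Omega$ that is a square, a quadrant, a half-plane or the plane. Let $X_i\subset\Omega_i$ have cost at most $J+o(1)$ at intensity $\lambda_i$, where $J\le9$. Suppose that $X_i$ is partitioned as $A_i\cup T_i\cup B_i$, that the $A_i$ are non-empty and uniformly bounded, and that $|T_i|\le(\sigma+o(1))\lambda_i$. Suppose that $c>0$ and that $D(a,|a-b|)$ and $D(b,|a-b|)$ both contain at least $c\lambda_i$ points of $X_i$, for all $a\in A_i$ and $b\in B_i$. If $\Omega$ is a square, assume also that the $B_i$ are non-empty.

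Then $\Omega$ has an obstruction $(A,B,\rho)$ of strength at least $c$, weight at most $\sigma$ and cost at most $J$. Along a subsequence, $A_i\to A$ and the measures $\lambda_i^{-1}|X_i\cap\cdot\,|$ converge vaguely to $\rho\,dx$.
\end{lemma}

\begin{proof}
By~\eqref{e:ui} the densities of the $X_i$ are uniformly integrable. Along a subsequence they therefore converge weakly in $L^1$, on every bounded set, to some $\rho$. As $h$ is convex and non-negative, $\int_\Omega h(\rho)\le J$. As $\delta_i\to0$, the normalised counting measures have the same limit.

Passing to a further subsequence, $A_i$ and $B_i$ converge locally in the Hausdorff sense to closed sets $A$ and $B$. A compact set disjoint from $A\cup B$ eventually meets $X_i$ only in $T_i$, so $\Omega\setminus(A\cup B)$ has mass at most $\sigma$. If $\Omega$ is unbounded then it has infinite mass, because the cost is finite. So $B$ is non-empty in all cases. The condition on closed discs passes to the limit. Finally, $A\cap B=\emptyset$ because a single point has no mass.
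\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{t:var}]
We begin with the lower bound. Let $(A,B,\rho)$ be an obstruction in $\Omega=\Omega^{(d)}$ of strength at least $c>0$, weight at most $\sigma$ and cost $J\le d/2$. Fix a small $\theta>0$, and rescale $S_n$ so that $\cP$ has intensity $\lambda=(1-\theta)\log n$. We show that whp $K_s>k$, where $k=\lfloor(1-\theta)c\lambda\rfloor$.

Since $J$ is finite, Jensen's inequality gives an $r$ such that every disc of radius $r$ centred in $\Omega$ has mass at least $c$. Let $R\subset\Omega$ be a square containing all points of $\Omega$ within distance $4r+2$ of $A$. Divide $R$ into tiles of small side $\delta$, none of which meets both $A$ and $B$. Let $\theta'$ be much smaller than $\delta^2$, and let $F$ be the event that
\begin{itemize}
\item the number of points in each tile $Q$ is within $\theta'\lambda$ of $\lambda\int_Q\rho$;
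\item the tiles meeting $A$ are occupied, and all other tiles of mass $0$ are empty.
\end{itemize}
By Jensen's inequality, $\Prb(F)\ge e^{-\lambda J-o(\lambda)}$. If $d=0$ then $\rho=1$ almost everywhere, and $\Prb(F)\to1$. If $d\ge1$ then we can place $n^{d/2-o(1)}$ disjoint copies of $R$ in $S_n$, along a side when $d=1$. So in every case $F$ whp occurs in some copy.

In such a copy let $A'$ be the set of points in tiles meeting $A$, and let $T$ be the set of points in tiles meeting neither $A$ nor $B$. If $\sigma=0$ then $T$ is empty. If $\sigma>0$ then $|T|\le(1-\theta/2)\sigma\log n$, provided that $\theta'$ is small. Thus $|T|<s$.

Take $v\in A'$ and any point $w\notin A'\cup T$, and consider the discs of radius $|v-w|$ about $v$ and about $w$. If $|v-w|\ge2r$, each of them contains a disc of radius $r$ whose centre is in $\Omega$ and within $r$ of $v$. Otherwise $v$ and $w$ are within $\sqrt2\delta$ of some $a\in A$ and $b\in B$, and the two discs contain $D(a,|a-b|-5\delta)$ and $D(b,|a-b|-5\delta)$ respectively. In both cases, by~\eqref{e:ui}, the tiles inside each disc have total mass at least $c-\omega(O(\delta))$. For small $\delta$ and $\theta'$ each disc therefore holds more than $k+1$ points, and $vw$ is not an edge. So $T$ separates $S_{n,k}$, as required.

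This also shows that $c(\sigma)$ is finite. Indeed, cells of area a large multiple of $\log n$ whp all hold between half and twice their expected number of points, which gives $K_s=O(\log n)$.

For the upper bound fix $c>\max(c(\sigma),0.29)$, let $k=\lfloor c\log n\rfloor$, and rescale $S_n$ to intensity $\log n$. Fix $\delta$ and $L$, and divide $S_n$ into tiles of side $\delta+o(1)$. A \emph{window} is a rectangle made of tiles with sides at most $L$. There are $O(n^{d/2})$ windows touching $2-d$ sides of $S_n$. By~\eqref{e:ld}, whp the points in each of these have cost at most $d/2+\delta$, for $d=0,1,2$. This remains true if $\delta\to0$ and $L\to\infty$ slowly enough.

Suppose that $\Prb(K_s>k)$ does not tend to $0$. Using Lemma~\ref{l:small} with a large $\Lambda$, we find for infinitely many $n$ a point set which satisfies these cost bounds, and in which fewer than $s$ vertices separate off a component of bounded (rescaled) diameter. Move a point of this component to the origin, and restrict to a window which extends a distance about $L/3$ from the origin in each direction, or to the boundary of $S_n$ if that is nearer. Along a subsequence these windows converge to a copy of some $\Omega^{(d)}$, and they then touch at least $2-d$ sides of $S_n$. Lemma~\ref{l:limit} gives $c\le c(\sigma)$, a contradiction. So $K_s\le c\log n$ whp. Since $K_s\ge K_1>0.3\log n$ whp, we must have $c(\sigma)\ge0.3$, and so $c$ was an arbitrary number greater than $c(\sigma)$.
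\end{proof}

Note that $I\le8$: take $A$ to be a disc of area $1$, take $B$ to be the closed exterior of the concentric disc of area $9$, and let $\rho$ be the indicator function of $A\cup B$. From now on tiles are always tiles of $U$, of side $\delta$ with $1/\delta$ an integer, until we say otherwise.

\begin{lemma}\label{l:cost}
For each $\eta>0$ and all sufficiently small $\delta$, the probability that $A_k$ occurs and the process has cost less than $I-\eta$ is $O(e^{-10k})$.
\end{lemma}

\begin{proof}
Since $M\ge240$, with probability $1-O(e^{-10k})$ every square of side $M/12$ in $U$ contains at least $k$ points. We claim that, for small $\delta$ and every $k$, a set with this property and with a $k$-cut has cost at least $I-\eta$ at intensity $k$.

If not, Lemma~\ref{l:limit} gives an obstruction $(A,B,\rho)$ in $U$ of strength at least $1$, weight $0$ and cost at most $I-\eta$, in which $A\subset\frac12U$ and every square of side $M/12$ in $U$ has mass at least $1$. Put $\rho=1$ outside $U$, and add the closure of $\R^2\setminus U$ to $B$. This changes neither the cost nor the weight. If $a\in A$ and $b$ is one of the new points, then $|a-b|\ge M/4$. The disc $D(a,M/4)$ contains a square of side $M/12$ in $U$, and half of $D(b,M/4)$ lies outside $U$. So the strength is still at least $1$, contradicting the definition of $I$.
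\end{proof}

The following corollary completes the proof of Theorem~\ref{t:var}.

\begin{corollary}\label{c:rate}
We have $c_*=1/I$ and $p_k=e^{-(I+o(1))k}$.
\end{corollary}

\begin{proof}
Dilating an obstruction multiplies its strength and its cost by the same factor, so $c_*=c(0)\ge1/I$. Lemma~\ref{l:cost} and~\eqref{e:ld} give $p_k\le e^{-(I+o(1))k}$.

Now fix $c\in(0.3,c_*)$ and, given $k$, put $n=\lceil e^{k/c}\rceil$. Then $K_1>k$ whp, so Lemma~\ref{l:upper} with $t=0$ gives $p_k\ge e^{-k/c+o(k)}$. Letting $c\to c_*$ we obtain $p_k\ge e^{-k/c_*+o(k)}$. Comparing the two bounds on $p_k$ shows that $I\le1/c_*$, and both assertions follow.
\end{proof}

Given $0<\eta\le1$ and $\delta$, call a set $X\subset U$ \emph{$k$-typical} if it has a $k$-cut and its cost at intensity $k$ lies in $[I-\eta,I+\eta]$. By Lemma~\ref{l:cost}, Corollary~\ref{c:rate} and~\eqref{e:ld}, if $\delta$ is small enough in terms of $\eta$, the process of intensity $k$ satisfies
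\begin{equation}\label{e:typ}
\Prb(\text{$k$-typical})=(1-o(1))\,p_k\qquad\text{as }k\to\infty.
\end{equation}
Fix a constant $0<\gamma<1$ with $\omega(9\pi\gamma^2)<1$. We always take $\delta\le\gamma/4$. By~\eqref{e:ui}, a disc of radius $\gamma$ then contains fewer than $k$ points of a $k$-typical set. So any $k$-cut of such a set satisfies
\begin{equation}\label{e:gamma}
f_A(x)\ge\gamma\quad\text{and}\quad f_B(x)\ge\gamma\qquad\text{for all }x.
\end{equation}

\section{Most occupied tiles can safely receive new points}

Adding a point to one side of a $k$-cut may create an edge to the other side, even if the new point is extremely close to an old one. In this section we show that the danger is confined to a small proportion of the tiles. Say that a set \emph{splits} a tile if it contains some but not all of the tile.

\begin{lemma}\label{l:safe}
There is a constant $C$ with the following property. If $(A,B)$ is a $k$-cut satisfying~\eqref{e:gamma}, then there are sets $A^+$ and $B^+$, with $A\subseteq A^+\subseteq\frac12U$ and $B\subseteq B^+\subseteq U$, which split at most $C/\delta$ tiles and satisfy
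\begin{equation}\label{e:safe}
|x-y|>\max\bigl(f_A(x),f_B(y)\bigr)\qquad\text{for all $x\in A^+$, $y\in B^+$.}
\end{equation}
\end{lemma}

The idea is to make $A^+$ as large as possible, and then to do the same for $B^+$. Although these sets are defined by an unbounded number of conditions, they can be assembled from boundedly many unions of fat convex sets. We first check that such unions split few tiles.

\begin{lemma}\label{l:fat}
Let $S$ be a union of convex subsets of $D(0,10M)$, each of which contains a disc of radius $r$. Then $S$ splits at most $C_r/\delta$ tiles, where $C_r$ depends only on $r$ and $M$.
\end{lemma}

\begin{proof}
Each of the convex sets contains a disc of radius $r/2$ centred at one of boundedly many grid points. So we may assume that they all contain the same such disc, and we take its centre as the origin. Let $\tau=4\delta/r$; we may assume that $\tau\le1/2$. By convexity, the open $2\delta$-neighbourhood of $(1-\tau)S$ lies in the interior $S^\circ$ of $S$. Hence a tile meeting $(1-\tau)S$ lies in $S$, and a tile meeting $S$ lies in $(1-\tau)^{-1}S^\circ$. The split tiles therefore lie in $(1-\tau)^{-1}S^\circ\setminus(1-\tau)S^\circ$, which has area $O(\tau M^2)$.
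\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:safe}]
Define
\begin{align*}
A^+&=\{x\in\tfrac12U:\ |x-b|>\max(f_A(x),f_B(b))\text{ for all }b\in B\},\\
B^+&=\{y\in U:\ |x-y|>\max(f_A(x),f_B(y))\text{ for all }x\in A^+\}.
\end{align*}
Then $A\subseteq A^+$ by~\eqref{e:cut}, and $B\subseteq B^+$ by the definition of $A^+$. Clearly \eqref{e:safe} holds.

Each of the two sets is the intersection of $\frac12U$ or $U$ with a set of the form
\[
\{x:\ f_Y(x)<|x-z|\text{ for all }z\in Z\}\ \setminus\ \bigcup_{z\in Z}D(z,r_z),
\]
where $(Y,Z)$ is $(A,B)$ or $(B,A^+)$. By~\eqref{e:gamma}, in both cases $\gamma\le r_z\le2M$, and $|y-z|\ge\gamma$ for all $y\in Y$ and $z\in Z$. The square $\frac12U$ and the union of discs split $O(1/\delta)$ tiles, by Lemma~\ref{l:fat}.

Partition $Z$ into boundedly many non-empty sets $Z_i$ of diameter at most $\gamma^2/(8M)$. It is enough to show that each set
\[
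E_i=\{x:\ f_Y(x)<|x-z|\text{ for all }z\in Z_i\}
\]
splits $O(1/\delta)$ tiles. Now $E_i$ is the union, over the subsets $Y'\subseteq Y$ of size $k+1$, of the sets
\[
E_i(Y')=\{x:\ |x-y|<|x-z|\text{ for all }y\in Y',\ z\in Z_i\}.
\]
Each of these is an intersection of half-planes, and so is convex. We show that it is fat whenever it meets $U$.

Let $x\in E_i(Y')\cap U$, choose $z_0\in Z_i$, and let $u$ be the unit vector in the direction of $x-z_0$. For $y\in Y'$, expanding $|x-y|^2<|x-z_0|^2$ gives
\[
u\cdot(y-z_0)>\frac{|y-z_0|^2}{2|x-z_0|}\ge\frac{\gamma^2}{4M}.
\]
Hence $u\cdot(y-z)\ge\gamma^2/(8M)$ for all $z\in Z_i$. Put $r=\gamma^2/(16M^2)$. If $|w-u|\le r$ then $w\cdot(y-z)\ge0$, and so
\[
|x+w-y|^2-|x+w-z|^2=|x-y|^2-|x-z|^2-2w\cdot(y-z)<0.
\]
Thus $E_i(Y')$ contains $D(x+u,r)$. Lemma~\ref{l:fat}, applied to those sets $E_i(Y')\cap D(0,10M)$ which meet $U$, finishes the proof.
\end{proof}

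\section{The threshold for $s$-connectivity}

Corollary~\ref{c:rate} determines $\log p_k$ only up to an error $o(k)$, which is far larger than the effect that we wish to measure. We now show that the same rate of decay holds over short intervals.

\begin{lemma}\label{l:ratio}
For every $\eta>0$ there is a constant $C_\eta$ such that, for all $k\ge C_\eta$ and $j\ge0$,
\[
\left|\log\frac{p_{k+j}}{p_k}+Ij\right|\le\eta j+C_\eta.
\]
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. In this proof $C$ denotes constants independent of $\eta$, $\delta$, $j$ and $k$. It is enough to find $j_0$ such that, for each fixed $j\ge j_0$ and all large $k$,
\begin{equation}\label{e:fixed}
\left|\log(p_{k+j}/p_k)+Ij\right|\le C\eta j.
\end{equation}
Indeed, every $j\ge j_0$ is a sum of integers in $[j_0,2j_0)$, and for $j<j_0$ we can compare both $p_k$ and $p_{k+j}$ with $p_{k+j+j_0}$. We choose $\delta$ small in terms of $\eta$, then $j$ large in terms of $\delta$, and then let $k\to\infty$.

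\medskip\noindent
\emph{The change in probability.} Let $r=(r_Q)$ and $m=(m_Q)$ be vectors of non-negative integers indexed by the tiles. Let $w(r,m)$ be the probability that the process of intensity $k+j$ has tile counts $r+m$, divided by the probability that the process of intensity $k$ has tile counts $r$. Then
\[
w(r,m)=e^{-jM^2}\prod_Q\Bigl(1+\frac jk\Bigr)^{r_Q+m_Q}\frac{(k\delta^2)^{m_Q}\,r_Q!}{(r_Q+m_Q)!}.
\]
We use this in the following situation. The function $\rho$ is the density of either the smaller set (at intensity $k$) or the larger set (at intensity $k+j$), and it has cost $H\le9$. There is a union of tiles $F$ and a number $u=(1\pm\eta)j$ such that
\begin{equation}\label{e:m}
m_Q=\lfloor u\delta^2\rho_Q\rfloor\ \text{ for }Q\subseteq F,\qquad m_Q=0\ \text{ otherwise.}
\end{equation}
The bound on $H$ implies that $\int_U\rho\le C$ and $\int_U|\rho\log\rho|\le C$. So $m_Q\le Cj$, and there are only $\exp(O_\delta(\log j))$ possible vectors $m$. Also $r_Q=\Omega(k/j)$ whenever $m_Q\ge1$. Hence, uniformly as $k\to\infty$,
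\[
\log w(r,m)=-jM^2+j\int_U\rho-\sum_Qm_Q\log\rho_Q+o(1).
\]
Removing the integer part in~\eqref{e:m} changes each term of the sum by $O_\delta(\log j)$. Since $H=\int_U\rho\log\rho-\int_U\rho+M^2$, we obtain, for large $j$,
\begin{equation}\label{e:w}
\Bigl|\log w(r,m)+jH-j\int_{U\setminus F}\rho\log\rho\Bigr|\le C\eta j.
\end{equation}

Given its tile counts, a Poisson process consists of independent uniform points in each tile, whatever its intensity. We may therefore pass between the conditional laws given $r$ and given $r+m$ by inserting $m_Q$ uniform points in each tile $Q$, or by deleting $m_Q$ points chosen at random from it.

\medskip\noindent
\emph{Deleting points.} Let $X$ be $(k+j)$-typical, and define $m$ from its density by~\eqref{e:m}, with $u=(1-\eta)j$ and $F=U$. For $x\in X$ let $D_x$ be the smallest disc about $x$ containing $k+j+1$ points of $X$; these all lie on the same side of the cut. A circle meets at most $C/\delta$ tiles. So by~\eqref{e:ui} the tiles meeting $D_x$ have total mass at most $1+1/k+\omega(C\delta)\le1+\eta$. If we delete any $m_Q$ points from each tile $Q$, then $D_x$ loses at most $(1+\eta)u\le j$ points. Hence what remains has a $k$-cut.

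By~\eqref{e:typ}, some one vector $m$ arises from a family of $(k+j)$-typical sets of probability at least $p_{k+j}\exp(-O_\delta(\log j))\ge p_{k+j}e^{-\eta j}$. Fix this $m$ and sum over the tile counts. Since $H\ge I-\eta$ and $F=U$, \eqref{e:w} gives
\[
p_k\ge p_{k+j}\,e^{Ij-C\eta j}.
\]

\medskip\noindent
\emph{Inserting points.} Let $X$ be $k$-typical, with $k$-cut $(A,B)$, and take $A^+$ and $B^+$ from Lemma~\ref{l:safe}. Let $F$ be the union of the tiles split by neither set, so that $|U\setminus F|\le C\delta\le\eta$. Define $m$ by~\eqref{e:m} with $u=(1+\eta)j$, and insert any $m_Q$ points in each tile $Q$ to form a set $X'$. A tile with $m_Q\ge1$ contains a point of $X$ and is not split, so it lies in $A^+$ or in $B^+$. Thus $X'\subset A^+\cup B^+$.

Let $x\in X'\cap A^+$. The disc $D(x,f_A(x))$ contains $k+1$ points of $A$. So the tiles of $F$ inside it have total mass at least $1-\omega(C\delta)\ge1-\eta/4$, and they receive at least
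\[
(1+\eta)(1-\eta/4)j-M^2/\delta^2\ge j
\]
new points. By~\eqref{e:safe} the disc is disjoint from $B^+$. The same argument applies to the points of $X'\cap B^+$. Hence $(X'\cap A^+,X'\cap B^+)$ is a $(k+j)$-cut.

As before, one vector $m$ arises from a family of $k$-typical sets of probability at least $p_ke^{-\eta j}$. Since $H\le I+\eta$ and $\int_{U\setminus F}\rho\log\rho\ge-|U\setminus F|\ge-\eta$, \eqref{e:w} gives
\[
p_{k+j}\ge p_k\,e^{-Ij-C\eta j}.
\]
This proves~\eqref{e:fixed}.
\end{proof}

We also need a converse to Lemma~\ref{l:upper}. The device of adding points to an empty tile was used, for a different purpose, by Falgas-Ravry~\cite{F}.

\begin{lemma}\label{l:lower}
There is a constant $C$ such that, for $0.3\log n\le k\le0.5\log n$ and $t\ge0$,
\[
\Prb(K_{t+1}\le k)\le\exp\bigl(-C^{-t-1}\mu_{k,t}\bigr)+O(n^{-2}).
\]
\end{lemma}

\begin{proof}
Take $\eta=1$ and fix $\delta\le\gamma/4$ for which \eqref{e:typ} holds. In a $k$-cut of a $k$-typical set, let $a\in A$ and $b\in B$ be as close as possible. The open disc with diameter $ab$ is empty, and $|a-b|>\gamma$, so some tile is empty. Hence there is a tile $Q$ such that, with probability $\Omega(p_k)$, the event $A_k$ occurs and $Q$ is empty. The processes in $Q$ and in $U\setminus Q$ are independent. So with probability $\Omega(p_k)(\delta^2k)^t/t!$ the points of $U\setminus Q$ have a $k$-cut and $Q$ contains exactly $t$ points.

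Place $\Omega(n/k)$ disjoint squares $V$ of side $M\sqrt k$ in $S_n$. The probability that the corresponding event occurs in none of them is at most $\exp(-C^{-t-1}\mu_{k,t})$. Suppose that it occurs in $V$ and that $\cR$ holds. Adding points to a set creates no edges between the old points, so $G_k(\cP\cap V)$ has no edge between the two sides of the cut. By Lemma~\ref{l:local}, the $t$ points in the copy of $Q$ separate $S_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $k_n$ be the largest $k$ with $np_k\ge k$. Corollary~\ref{c:rate} gives $k_n\sim c_*\log n$, and Lemma~\ref{l:ratio} with $j=1$ gives $np_{k_n}/k_n=\Theta(1)$. Put
\[
L_t=t\log\frac{\log n}{t+1}.
\]
Fix a small $\eps>0$ and let $\eta=\eps/4$. Let $0.3\log n\le k\le0.5\log n$ and $0\le t\le\log n$. By Lemma~\ref{l:ratio} and Stirling's formula,
\begin{equation}\label{e:mu}
\Bigl|\log\mu_{k,t}-L_t+\frac{k-k_n}{c_*}\Bigr|\le\eta|k-k_n|+O_\eps(t+1).
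\end{equation}

Now let $2\le t+1\le\sigma\log n$, where $\sigma$ is small in terms of $\eps$. Then $L_t\ge t\log(1/\sigma)$ and $L_1\le L_t\le\sigma\log(1/\sigma)\log n$. So the terms of order $t+1$ are negligible compared with $\eps L_t$, and the integers
\[
k^+=k_n+\lceil(1+\eps)c_*L_t\rceil,\qquad k^-=k_n+\lfloor(1-\eps)c_*L_t\rfloor
\]
lie between $0.3\log n$ and $0.5\log n$. By~\eqref{e:mu} and Lemmas~\ref{l:upper} and~\ref{l:lower},
\[
\Prb(K_{t+1}>k^++t)+\Prb(K_{t+1}\le k^-)\le2e^{-\eps L_t/2}+O(n^{-\eps_1})+O(n^{-2}).
\]
We have $e^{-\eps L_t/2}\le\sigma^{\eps t/2}$, and $L_t\to\infty$ for each fixed $t\ge1$. So the sum of these bounds over $t$ tends to $0$. The same two lemmas with $t=0$ show that whp $|K_1-k_n|\le\eps L_1$. Hence whp, for all $t$ in our range,
\[
|K_{t+1}-K_1-c_*L_t|\le3\eps L_t.
\]
Putting $s=t+1$ and replacing $\eps$ by $\eps/3$ gives the theorem.
\end{proof}

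\section{Edge connectivity}

We shall turn a partition crossed by few edges into a sparse separating set for a slightly smaller value of $k$. Such sets are ruled out by the following consequence of Theorem~\ref{t:main}.

\begin{corollary}\label{c:sparse}
For each $c'\in(c_*,1)$ there is a $\sigma>0$ such that whp $S_{n,\lfloor c'\log n\rfloor}-W$ is connected for every $\sigma$-sparse set $W$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main} there is a $\sigma'>0$ such that the graph is whp $\lceil\sigma'\log n\rceil$-connected. Suppose that $\cR$ holds and that a $\sigma$-sparse set $W$ separates the graph, where $\sigma\le\sigma_0$. Then some component of what remains has diameter at most $M_0\sqrt{\log n}$. Its neighbours lie in $W$ and within distance $2M_0\sqrt{\log n}$ of it, so they form a separating set of size $O(\sigma\log n)$. This is less than $\sigma'\log n$ if $\sigma$ is small.
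\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edge}]
For the first assertion we may assume by monotonicity that $c\le0.45$. Let $c'=(c+c_*)/2$ and $k'=\lfloor c'\log n\rfloor$, and take $\sigma$ from Corollary~\ref{c:sparse}.

This time divide the plane into tiles of side $\delta\sqrt{\log n}$. A set of the form $D(x,r+3\delta\sqrt{\log n})\setminus D(x,r)$, with $x\in S_n$ and $0\le r\le2M_0\sqrt{\log n}$, meets tiles of total area $O(\delta\log n)$. There are $O_\delta(n)$ possible sets of tiles. So, if $\delta$ is small, the Poisson tail bound shows that whp each such annulus contains at most $(k-k')/2$ points. Assume this, together with $\cR$ and the conclusion of Corollary~\ref{c:sparse}. Taking $r=0$ shows that any two points in one tile are adjacent in $S_{n,k}$.

Let $\zeta>0$ be small in terms of $\delta$ and $\sigma$. Suppose that $\cP$ has a partition $A\cup B$, with $|A|,|B|>k$, which is crossed by fewer than $(\zeta\log n)^2$ edges of $S_{n,k}$. Let $T$ be the set of vertices meeting more than $\zeta\log n$ crossing edges, so that $|T|\le2\zeta\log n$. Let $Z$ be the set of vertices whose tiles contain at most $2\zeta\log n$ points. Then $W=T\cup Z$ is $O(\zeta/\delta^2)$-sparse, and in particular $\sigma$-sparse.

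Neither side is contained in $W$. Indeed, $A$ has a vertex outside $T$. This vertex has at least $k-\zeta\log n$ neighbours in $A$, all within distance $2M_0\sqrt{\log n}$, and only $O(\zeta\delta^{-2}\log n)$ of them are in $W$. The same applies to $B$.

Since $S_{n,k'}-W$ is connected, it has a crossing edge. By symmetry we may suppose that $w\in B\setminus W$ is one of the $k'$ nearest neighbours of $v\in A\setminus W$. If $v'$ is in the same tile as $v$, then
\[
D(v',|v'-w|)\subseteq D\bigl(v,|v-w|+3\delta\sqrt{\log n}\bigr),
\]
and the larger disc contains at most $k'+1+(k-k')/2\le k$ points. So in $S_{n,k}$ every point of $A$ in this tile is adjacent to $w$, while every point of $B$ in it is adjacent to $v$. As $v,w\notin T$, the tile contains at most $2\zeta\log n$ points. Thus $v\in Z$, a contradiction. This proves the first assertion.

Finally, if one part of a partition has size $a$ with $1\le a\le k$, then each of its vertices has at least $k+1-a$ neighbours in the other part. This gives at least $a(k+1-a)\ge k$ crossing edges. Hence $S_{n,k}$ is whp $k$-edge-connected.
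\end{proof}

\end{document}
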